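\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\,\text{\rm\dj}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\emb}{\hookrightarrow}

\title[A short proof of the regularity of oscillatory integrals]
{A short proof of the regularity of Schr\"odinger and general oscillatory integral operators}
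\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp local and global Besov-Lipschitz and Triebel-Lizorkin estimates of Castro, Israelsson, Staubach and Yerlanov for Schr\"odinger integral operators and oscillatory integral operators of order $k>0$. Both classes act without loss on a scale of spaces built from $L^2$-norms on cubes, and all the estimates follow from elementary embeddings for that scale. The proof covers the endpoint and quasi-Banach cases, and uses no atomic decomposition, interpolation or composition calculus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the regularity theory of the operators
\begin{equation}\label{eq:T}
T_a^\varphi f(x):=\int_{\Rn}e^{i\varphi(x,\xi)}\,a(x,\xi)\,\widehat f(\xi)\ddd\xi
\end{equation}
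whose phase is a variable-coefficient version of $x\cdot\xi+|\xi|^k$, $k>0$. We first recall what is known and how it has been proved.

For the model phase with $k\neq1$, A.~Miyachi \cite{Mi} found that the critical order of the amplitude for boundedness on $L^p$ and on Hardy spaces is
\[
m_k(p):=-kn\Big|\frac1p-\frac12\Big|.
\]
The $L^2$-theory for variable coefficients was developed by K.~Asada and D.~Fujiwara \cite{AF}. In 2019, A.~J.~Castro, A.~Israelsson, W.~Staubach and M.~Yerlanov \cite{CISY} reached the order $m_k(p)$ for variable coefficients, in the Besov-Lipschitz and Triebel-Lizorkin scales. They estimate the operator and its adjoint on $h^p$-atoms, with separate arguments for phases of order $k$ and for Schr\"odinger phases, and apply analytic interpolation. They then pass to the other spaces through a parameter-dependent composition theorem and a second interpolation.

A.~Israelsson, T.~Mattsson and W.~Staubach \cite{IMS} later treated general H\"ormander classes and more values of the index $q$. Their proof adds molecular decompositions and a variant of a Calder\'on-Zygmund estimate of M.~Pramanik, K.~Rogers and A.~Seeger \cite{PRS}. For pseudodifferential operators the sharp range of $q$ is due to B.~J.~Park \cite{Pa1,Pa2}.

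Our starting point is a different method. A.~Jensen and S.~Nakamura \cite{JN} used commutators with the coordinate functions to bound Schr\"odinger groups on the amalgam spaces $\ell^p(L^2)$. P.~D'Ancona and F.~Nicola \cite{DN}, whose argument is the closest to ours, used amalgams adapted to each scale. They obtained sharp bounds for one dyadic frequency at a time, and Sobolev estimates with a loss of $\eps$ derivatives. They also noted that, for operators which are bounded on modulation spaces, endpoint $L^p$-estimates with $k=2$ follow from an embedding theorem of M.~Kobayashi and M.~Sugimoto \cite{KS}.

We show that the amalgam method itself reaches the endpoint, for all $k$ and $p$. At frequency $2^j$ the operator \eqref{eq:T} spreads mass over a distance of about $2^{j(k-1)}$. We therefore measure the $j$-th Littlewood-Paley piece of a function by the $\ell^p$-sum of its $L^2$-norms on cubes of that size. This defines spaces $X^s_{p,q}$, and the proof has two independent halves.
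\begin{enumerate}
\item An operator of order zero preserves $X^s_{p,q}$. This follows from $L^2$-boundedness and three exact first-order identities.
\item Going from a classical space to $X^s_{p,q}$ and back costs $|m_k(p)|$ derivatives. This follows from H\"older's inequality and a stopping-time argument (Lemma \ref{lem:stop}) in which no operator appears.
\end{enumerate}
The plan of combining an invariant space with sharp embeddings is familiar from the Hardy spaces for Fourier integral operators \cite{Sm,HPR}, and from work on $S_{0,0}$-symbols \cite{KMT}. Lemma \ref{lem:stop} is a variant of the embeddings of B.~Jawerth \cite{Ja} and J.~Franke \cite{Fr}, for which proofs by step functions and rearrangements were given in \cite{Vy,ST}. Our contribution is the version with frequency-dependent cubes, and the observation that it replaces all the endpoint arguments described above.

We prove Theorems 3.1--3.6 and 3.9~$i)$ of \cite{CISY} (numbered as in the arXiv version), with a larger class of amplitudes when $k<1$ and a larger range of $q$. There is one qualification. The last paragraph of \cite[Theorem 3.5]{CISY}, which extends the range of $p$ for smooth phases, is false unless smoothness near $\xi=0$ is understood to be uniform in $x$. We prove it in the uniform sense and give counterexamples to the literal statement. Only textbook results are quoted in our proofs, and the $L^2$-estimate is proved as well.

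Section \ref{sec:def} contains the definitions and Section \ref{sec:main} the statements. The first half of the proof occupies Sections \ref{sec:phase}--\ref{sec:portions}, and the second half Section \ref{sec:emb}. Section \ref{sec:Lp} treats two complements in $L^p$ and $h^p$, and Section \ref{sec:sharp} the counterexamples.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Notations}
We write $\ddd\xi=(2\pi)^{-n}\dd\xi$ and $\jap\xi=(1+|\xi|^2)^{1/2}$, and $c_Q$ for the centre of a cube $Q$. Constants implicit in $\lesssim$ never depend on dyadic indices, cubes or the functions being estimated. Given $k>0$ and $0<p\le\infty$, we set throughout
\[
\rho:=\max(1-k,0),\qquad d:=n\Big|\frac1p-\frac12\Big|,\qquad R_j:=2^{\lfloor kj\rfloor-j}\quad(j\ge0).
\]
Thus $m_k(p)=-kd$, $R_0=1$, $R_j\sim2^{j(k-1)}$ and $R_j\ge2^{-j}$.

\subsection{Function spaces}
Fix a real $\psi_0\in\mathcal C_c^\infty(B(0,2))$ which equals $1$ on $B(0,1)$, and let $\psi_j(\xi):=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)$ for $j\ge1$. Put $\Psi_j:=\psi_{j-1}+\psi_j+\psi_{j+1}$, with $\psi_{-1}:=0$, so that $\Psi_j\psi_j=\psi_j$. The spaces $B^s_{p,q}$ and, for $p<\infty$, $F^s_{p,q}$ are defined by
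\[
\|f\|_{B^s_{p,q}}:=\big\|\big(2^{js}\|\psi_j(D)f\|_{L^p}\big)_j\big\|_{\ell^q},\qquad
\|f\|_{F^s_{p,q}}:=\big\|\,\|(2^{js}\psi_j(D)f)_j\|_{\ell^q}\big\|_{L^p},
\]
and $F^s_{\infty,2}:=(1-\Delta)^{-s/2}\,\mathrm{bmo}\subset B^s_{\infty,\infty}$. The space $F^0_{p,2}$ is the local Hardy space $h^p$, which is $L^p$ for $1<p<\infty$. We use two facts from \cite[Sections 1.3--1.4 and 2.11]{Tr}. The first is the duality
\begin{equation}\label{eq:dual}
(F^{-s}_{p',2})^*=F^s_{p,2},\qquad 2<p\le\infty.
\end{equation}
The second is Peetre's inequality: if $u\in L^p$ has spectrum in $\{|\xi|\le2^{j+2}\}$ and $t>0$, then
\begin{equation}\label{eq:peetre}
\sup_{|y-x|\le\sqrt n\,2^{-j}}|u(y)|\lesssim\big(M(|u|^t)(x)\big)^{1/t},
\end{equation}
where $M$ is the Hardy-Littlewood maximal operator.

\begin{Def}
Let $\cQ_j$ be the grid of dyadic cubes of side $R_j$. For $0<p,q\le\infty$ and $s\in\Rl$ set
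\[
\|u\|_{p,j}:=\big\|\big(\|u\|_{L^2(Q)}\big)_{Q\in\cQ_j}\big\|_{\ell^p},\qquad
\|f\|_{X^s_{p,q}}:=\big\|\big(2^{js}\|\psi_j(D)f\|_{p,j}\big)_{j}\big\|_{\ell^q}.
\]
The space $X^s_{p,q}$ consists of the $f\in\Sch'(\Rn)$ for which the last quantity is finite.
\end{Def}

\begin{Lem}\label{lem:amalgam}
Let $0<p\le\infty$ and $j,l\ge0$.
\begin{enumerate}
\item[$i)$] $\|u\|_{p,l}\lesssim2^{C_0|j-l|}\|u\|_{p,j}$, where $C_0:=|k-1|d$.
\item[$ii)$] Let $\kappa:\Rn\to\Rn$ be bi-Lipschitz and $N\min(1,p)>n$. If an integral operator $S$ satisfies
\[
\|\one_{Q'}S\one_Q\|_{L^2\to L^2}\lesssim\big\langle(\kappa(c_{Q'})-c_Q)/R_j\big\rangle^{-N},\qquad Q,Q'\in\cQ_j,
\]
then $\|Su\|_{p,j}\lesssim\|u\|_{p,j}$.
\item[$iii)$] If $w$ is bounded and rapidly decreasing, then $\|2^{jn}w(2^j\cdot)*u\|_{p,j}\lesssim\|u\|_{p,j}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $i)$, a cube of the coarser grid consists of $L\lesssim2^{n|k-1||j-l|}$ cubes of the finer one, and the $\ell^p$- and $\ell^2$-norms on $\mathbb C^L$ differ by a factor of at most $L^{|1/p-1/2|}$. In $ii)$ the points $\kappa(c_{Q'})$ are $cR_j$-separated. Hence the matrix on the right, raised entrywise to the power $\min(1,p)$, has bounded row and column sums. The matrix is therefore bounded on $\ell^p$, by Schur's test if $p\ge1$ and by the subadditivity of $t^p$ if $p<1$. Finally $iii)$ follows from $ii)$ with $\kappa(x)=x$, by Young's inequality and $R_j\ge2^{-j}$.
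\end{proof}

\subsection{Oscillatory and Schr\"odinger integral operators}
As usual, $a\in S^m_{\rho,0}$ means that $|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha,\beta}\jap\xi^{m-\rho|\alpha|}$ for all $\alpha,\beta$. The following conditions are those of \cite{CISY}. All bounds are uniform in $x\in\Rn$.

\begin{Def}
Let $\varphi\in\mathcal C^\infty(\Rn\times(\Rn\setminus\{0\}))$ be real-valued and put $\Phi:=\varphi-x\cdot\xi$.
\begin{itemize}
\item For $k\ge1$, $\varphi\in\cF^k$ if $|\partial_\xi^\alpha\Phi|\lesssim|\xi|^{k-1}$ for $|\alpha|\ge1$ and $|\xi|\ge1$.
\item For $k<1$, $\varphi\in\cF^k$ if $|\partial_\xi^\alpha\partial_x^\beta\Phi|\lesssim|\xi|^{k-|\alpha|}$ for $|\alpha+\beta|\ge1$ and $|\xi|\ge1$.
\item $\varphi$ is \emph{strongly non-degenerate} (SND) if $|\det\partial_x\partial_\xi\varphi|\gtrsim1$ for $|\xi|\ge1$.
\item $\varphi$ satisfies the \emph{$L^2$-condition} if $|\partial_\xi^\alpha\partial_x^\beta\varphi|\lesssim1$ for $|\alpha|,|\beta|\ge1$ and $|\xi|\ge1$.
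\item $\varphi$ satisfies $\mathrm{LF}(\mu)$, where $0<\mu\le1$, if $|\partial_\xi^\alpha\partial_x^\beta\Phi|\lesssim|\xi|^{\mu-|\alpha|}$ for all $\alpha,\beta$ and $0<|\xi|\le2$.
\end{itemize}
\end{Def}

\begin{Def}
An \emph{SND Schr\"odinger phase} is a real $\varphi\in\mathcal C^\infty(\Rn\times\Rn)$ such that all its derivatives of order at least two are bounded and $|\det\partial_x\partial_\xi\varphi|\gtrsim1$ everywhere.
\end{Def}

\section{Main regularity results}\label{sec:main}

\subsection{Local and global regularity}

\begin{Th}\label{thm:main}
Let $m,s\in\Rl$, $k>0$, $0<p,q\le\infty$ and $a\in S^m_{\rho,0}$. Assume one of the following.
\begin{enumerate}
\item[(A)] $\varphi\in\cF^k$ is \emph{SND} and satisfies the $L^2$-condition and $\mathrm{LF}(\mu)$. Either $p>n/(n+\mu)$, or $a$ has compact support in $x$.
\item[(B)] $k=2$ and $\varphi$ is an \emph{SND} Schr\"odinger phase. Either $\nabla_x\varphi(x,0)$ is bounded, or $a$ has compact support in $x$.
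\item[(C)] $\varphi\in\cF^k\cap\mathcal C^\infty(\Rn\times\Rn)$ is \emph{SND} and satisfies the $L^2$-condition, and each derivative of $\Phi$ of positive order is bounded on $\Rn\times B(0,1)$.
\end{enumerate}
Put $\tilde s:=s+m-m_k(p)$. Then $T_a^\varphi$ is bounded
\begin{enumerate}
\item[$i)$] from $B^{\tilde s}_{p,q}$ to $B^s_{p,q}$;
\item[$ii)$] from $F^{\tilde s+\eps}_{p,q}$ to $F^s_{p,q}$, if $p<\infty$ and $\eps>0$;
\item[$iii)$] from $F^{\tilde s}_{p,q}$ to $F^s_{p,q}$, if $p<\infty$ and $\min(2,p)\le q\le\max(2,p)$;
\item[$iv)$] from $F^{\tilde s}_{\infty,2}$ to $F^s_{\infty,2}$, if $p=\infty$.
\end{enumerate}
More precisely,
\begin{equation}\label{eq:strong}
T_a^\varphi:F^{\tilde s}_{p,\infty}\to B^s_{p,p}\quad(p<2),\qquad
T_a^\varphi:B^{\tilde s}_{p,p}\to F^s_{p,2}\quad(2<p\le\infty).
\end{equation}
\end{Th}

Case (A) contains \cite[Theorems 3.2 and 3.5]{CISY}, since $S^m_{1,0}\subset S^m_{\rho,0}$. Case (B) is \cite[Theorems 3.3 and 3.6]{CISY}, and (C) is the smooth case discussed in the introduction.

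\medskip
\noindent\textbf{Outline of the proof.} The theorem is obtained in Section \ref{sec:emb} by composing the next two propositions. They are proved in Sections \ref{sec:portions} and \ref{sec:emb} respectively.

\begin{Prop}\label{prop:inv}
Under the assumptions of \emph{Theorem \ref{thm:main}}, the operator $T_a^\varphi$ is bounded from $X^{s+m}_{p,q}$ to $X^s_{p,q}$.
\end{Prop}

\begin{Prop}\label{prop:emb}
Let $s\in\Rl$ and $0<q\le\infty$. Then $X^s_{2,q}=B^s_{2,q}$, and
\begin{align}
B^{s+d}_{p,q}&\emb X^s_{p,q}\emb B^{s-(k-1)d}_{p,q},& F^{s+d}_{p,\infty}&\emb X^s_{p,p}&&(0<p<2),\label{eq:emb1}\\
B^{s+(k-1)d}_{p,q}&\emb X^s_{p,q}\emb B^{s-d}_{p,q},& X^s_{p,p}&\emb F^{s-d}_{p,2}&&(2<p\le\infty).\label{eq:emb2}
\end{align}
\end{Prop}

\subsection{Regularity on \texorpdfstring{$L^p$ and $h^p$}{Lp and hp}}
When $s=0$ and $q=2$, less is required of the $x$-derivatives of the phase. The following statements contain \cite[Theorems 3.1, 3.4 and 3.9~$i)$]{CISY}, and are proved in Section \ref{sec:Lp}.

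\begin{Cor}\label{cor:Lp}
Let $1<p<\infty$ and $a\in S^{m_k(p)}_{\rho,0}$, and let $\varphi\in\cF^k$ be \emph{SND} and satisfy the $L^2$-condition. Then $T_a^\varphi$ is bounded on $L^p$ in each of the following cases:
\begin{enumerate}
\item[$i)$] for some $\mu>0$, one has $|\partial_\xi^\alpha\Phi|\lesssim|\xi|^{\mu-|\alpha|}$ for all $\alpha$ and $0<|\xi|\le2$;
\item[$ii)$] $a$ has compact support in $x$, and on its support $|\partial_\xi^\alpha\partial_x^\beta\varphi|\lesssim|\xi|^{-|\alpha|}$ for $|\alpha+\beta|\ge1$ and $0<|\xi|\le2$. This bound is automatic if $\varphi\in\mathcal C^\infty(\Rn\times\Rn)$.
\end{enumerate}
\end{Cor}

\begin{Cor}\label{cor:hp}
If $0<p<\infty$, $a\in S^{m_2(p)}_{0,0}$ and $\varphi$ is any \emph{SND} Schr\"odinger phase, then $T_a^\varphi$ is bounded on $h^p$.
\end{Cor}

\section{Estimates for phases}\label{sec:phase}

In Sections \ref{sec:phase}--\ref{sec:portions} the assumptions of Theorem \ref{thm:main} are in force. In case (B) we may suppose that $\nabla_x\varphi(x,0)$ is bounded, because a compactly supported amplitude can absorb the factor $e^{i\varphi(x,0)}$.

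We recall Hadamard's theorem \cite[Theorem 1.22]{Sc}: a smooth map $H:\Rn\to\Rn$ with $\|H'\|,\|(H')^{-1}\|\le A$ is a diffeomorphism, so that $H$ and $H^{-1}$ are $A$-Lipschitz. Set
\[
\kappa(x):=x\ \text{ in cases (A) and (C)},\qquad \kappa(x):=\nabla_\xi\varphi(x,0)\ \text{ in case (B)}.
\]
By Hadamard's theorem $\kappa$ is bi-Lipschitz.

\begin{Lem}
In the region $|\xi|\ge1$ one has
\begin{equation}\label{eq:symb}
\nabla_x\varphi\in S^1_{\rho,0},\qquad \nabla_\xi\varphi-\kappa(x)\in S^{k-1}_{\rho,0}.
\end{equation}
In cases \emph{(B)} and \emph{(C)} this holds for all $\xi$.
\end{Lem}

\begin{proof}
In case (B) both functions are bounded at $\xi=0$ and have bounded derivatives of all positive orders. In case (C) the bounds for $|\xi|\le1$ are assumed. It remains to consider $\varphi\in\cF^k$ and $|\xi|\ge1$. If $k<1$, the bounds follow from the definition of $\cF^k$. If $k\ge1$, that definition controls the pure $\xi$-derivatives, and the $L^2$-condition controls the mixed ones. The pure $x$-derivatives are bounded for $|\xi|=1$, by $\mathrm{LF}(\mu)$ or (C), and are therefore $O(|\xi|)$ by integration along rays.
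\end{proof}

Since SND is only assumed for $|\xi|\ge1$, Hadamard's theorem does not apply to the map $H(\xi):=\nabla_x\varphi(x,\xi)$. We use instead the path lifting from its proof, as in F.~John \cite{Jo}. Fix $A\ge1$, independent of $x$, such that $\|H'\|,\|(H')^{-1}\|\le A$ for $|\xi|\ge1$ and $|H|\le A$ for $|\xi|=1$.

\begin{Lem}\label{lem:lift}
Let $|\xi|>1$ and $r:=(|\xi|-1)/A$. Then
\begin{enumerate}
\item[$i)$] $|H(\xi)-H(\eta)|\ge|\xi-\eta|/A$ whenever $|\xi-\eta|<r/A$;
\item[$ii)$] $|H(\xi)|\ge r-A$. In particular $1+|\nabla_x\varphi|^2\gtrsim|\xi|^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $v\in\Rn$ solve $\dot\gamma=H'(\gamma)^{-1}v$, $\gamma(0)=\xi$, in $\Omega:=\{|\zeta|>1\}$. Then $H(\gamma(t))=H(\xi)+tv$ and $|\dot\gamma|\le A|v|$. The solution exists until it reaches the unit sphere, and if this happens at time $t$, then
\begin{equation}\label{eq:exit}
r\le t|v|\le A+|H(\xi)|.
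\end{equation}
Hence $G(H(\xi)+v):=\gamma(1)$ defines a smooth map $G:V\to\Omega$ on $V:=B(H(\xi),r)$. It satisfies $H\circ G=\mathrm{id}$, and so $\|G'\|\le A$. If $I\subset\overline\Omega$ is a segment starting at $\xi$ and $H(I)\subset V$, then $G\circ H=\mathrm{id}$ on $I$. Indeed, the subset of $I$ where this holds contains $\xi$, is closed, and is open because $H$ is locally injective. The choice $I=[\xi,\eta]$ gives $i)$.

If $ii)$ fails, then \eqref{eq:exit} never holds, so we may take $V=\Rn$. The choice $I=[\xi,\xi/|\xi|]$ then gives $\xi/|\xi|\in G(V)\subset\Omega$, a contradiction.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-boundedness}

For $j\ge1$ we write $b\in\cA_j$ if $b$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$ and belongs to $S^0_{\rho,0}$ with bounds independent of $j$. We abbreviate $T^\varphi_b$ to $T_b$. The proof of the next lemma is the classical almost orthogonality argument, see \cite{AF}.

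\begin{Lem}\label{lem:L2}
If $b\in\cA_j$, then $\|T_b\|_{L^2\to L^2}\lesssim1$.
\end{Lem}

\begin{proof}
Using a partition of unity with $O(1)$ terms, we may assume that the $\xi$-support of $b$ has diameter at most $2^{j-3}/A^2$. If $\xi,\eta$ lie in it and $|\xi-\eta|\ge1$, then $j\ge3$ and $|\xi|-1\ge2^{j-2}$. So Lemma \ref{lem:lift}~$i)$ applies, and the segment $[\xi,\eta]$ avoids the unit ball.

Choose $\chi\in\mathcal C_c^\infty(\Rl^{2n})$ whose integer translates sum to $1$. For $\lambda\in\Z^{2n}$ let $b_\lambda:=\chi(\cdot-\lambda)\,b$, and let $U_\lambda$ be the operator with kernel $e^{i\varphi(x,\xi)}b_\lambda(x,\xi)$. The kernel of $U_\lambda^*U_{\lambda'}$ is
\[
\int_{\Rn}e^{i\varphi(x,\eta)-i\varphi(x,\xi)}\,\overline{b_\lambda(x,\xi)}\,b_{\lambda'}(x,\eta)\dd x.
\]
It is bounded and is supported in a set of measure $O(1)$, on which $\jap{\xi-\eta}\sim\jap{\lambda-\lambda'}$. For $|\xi-\eta|\ge1$ the $x$-gradient of the phase has length $\gtrsim|\xi-\eta|$, and all its $x$-derivatives of positive order are $O(|\xi-\eta|)$ by the $L^2$-condition. Integration by parts thus gives $\|U_\lambda^*U_{\lambda'}\|\lesssim\jap{\lambda-\lambda'}^{-N}$ for every $N$. The same bound for $U_\lambda U_{\lambda'}^*$ follows on exchanging the roles of $x$ and $\xi$, since the maps $x\mapsto\nabla_\xi\varphi(x,\xi)$, $|\xi|\ge1$, are uniformly bi-Lipschitz by Hadamard's theorem. By the Cotlar-Stein lemma \cite[Chapter VII]{St}, these two bounds with $N>4n$ imply that the finite sums of the $U_\lambda$ are uniformly bounded on $L^2$. Plancherel's theorem completes the proof.
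\end{proof}

\section{Boundedness of the low and high frequency portions}\label{sec:portions}

Let $T_j:=T_{a\psi_j}$, and denote its kernel by $K_j(x,y)$.

\begin{Lem}\label{lem:low}
For every $\beta$ one has $\|\partial^\beta T_0u\|_{p,0}\lesssim\|u\|_{p,0}$.
\end{Lem}

\begin{proof}
We have
\[
\partial_x^\beta K_0(x,y)=\int_{\Rn}e^{i(\kappa(x)-y)\cdot\xi}\,\sigma(x,\xi)\ddd\xi,\qquad
\sigma:=e^{-i\kappa(x)\cdot\xi}\,\partial_x^\beta(e^{i\varphi}a\psi_0).
\]
In cases (B) and (C) all $\xi$-derivatives of $\sigma$ are bounded, by \eqref{eq:symb}. So the integral is $O(\jap{\kappa(x)-y}^{-N})$ for all $N$, and Lemma \ref{lem:amalgam}~$ii)$ applies.

In case (A), $\sigma=(\partial_x+i\xi)^\beta(e^{i\Phi}a\psi_0)$. As in \cite{CISY}, write $e^{i\Phi}=1+(e^{i\Phi}-1)$. The first term gives a rapidly decreasing kernel. The second gives a symbol whose $\xi$-derivatives of order $\alpha$ are $O(|\xi|^{\mu-|\alpha|})$. Cut it smoothly into pieces with $|\xi|\sim2^{-\nu}$ and integrate by parts up to $n+2$ times in each. This yields
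\[
|\partial_x^\beta K_0(x,y)|\lesssim\sum_{\nu\ge0}2^{-\nu(n+\mu)}\jap{2^{-\nu}(x-y)}^{-n-2}\lesssim\jap{x-y}^{-n-\mu},
\]
and Lemma \ref{lem:amalgam}~$ii)$ applies when $p>n/(n+\mu)$. If $p<1$ and $a$ has compact support in $x$, then $\partial^\beta T_0u$ is supported in a fixed finite union of unit cubes, so that
\[
\|\partial^\beta T_0u\|_{p,0}\lesssim\|\partial^\beta T_0u\|_{1,0}\lesssim\|u\|_{1,0}\le\|u\|_{p,0}.\qedhere
\]
\end{proof}

For the high frequencies we use the following three identities. In the first one, $\kappa_\nu$ and $x_\nu$ denote multiplication operators.

\begin{Lem}
Let $b\in\cA_j$ and $1\le\nu\le n$. There are $b',b'',b_0,\dots,b_n\in\cA_j$ such that
\begin{align}
\kappa_\nu T_b-T_b\,x_\nu&=R_j\,T_{b'},\label{eq:I1}\\
\partial_\nu T_b&=2^j\,T_{b''},\label{eq:I2}\\
2^j\,T_b&=T_{b_0}+\partial_1T_{b_1}+\dots+\partial_nT_{b_n}.\label{eq:I3}
\end{align}
\end{Lem}

\begin{proof}
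One integration by parts in $\xi$ gives \eqref{eq:I1}, and differentiation gives \eqref{eq:I2}, with
\[
R_jb'=(\kappa_\nu-\partial_{\xi_\nu}\varphi)\,b+i\partial_{\xi_\nu}b,\qquad
2^jb''=i\,b\,\partial_{x_\nu}\varphi+\partial_{x_\nu}b.
\]
For \eqref{eq:I3} put $w:=2^jb/(1+|\nabla_x\varphi|^2)$, $b_\nu:=-i\,w\,\partial_{x_\nu}\varphi$ and $b_0:=w-\sum_{\nu=1}^n\partial_{x_\nu}b_\nu$. The right-hand side then has the amplitude $w+w|\nabla_x\varphi|^2=2^jb$. All these amplitudes lie in $\cA_j$, by \eqref{eq:symb}, Lemma \ref{lem:lift}~$ii)$ and $2^{-j\rho}\lesssim R_j$.
\end{proof}

\begin{Lem}\label{lem:high}
If $b\in\cA_j$, then $\|T_bu\|_{p,j}\lesssim\|u\|_{p,j}$.
\end{Lem}

\begin{proof}
This is the commutator argument of \cite{JN,DN}. Let $Q\in\cQ_j$ have centre $z$, and set $Y:=(\kappa_\nu-z_\nu)/R_j$ and $Z:=(x_\nu-z_\nu)/R_j$. By \eqref{eq:I1}, $YT_b=T_bZ+T_{b'}$. By induction $Y^NT_b$ is a sum of $2^N$ operators $T_{\tilde b}Z^{L}$ with $\tilde b\in\cA_j$ and $0\le L\le N$. Since $|Z|\le1$ on $Q$, Lemma \ref{lem:L2} shows that $\|Y^NT_b\one_Q\|_{L^2\to L^2}\lesssim1$ for all $N$ and $\nu$. Consequently
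\[
\big\|\jap{(\kappa-c_Q)/R_j}^N\,T_b\one_Q\big\|_{L^2\to L^2}\lesssim1.
\]
As $\kappa$ is Lipschitz, this implies the hypothesis of Lemma \ref{lem:amalgam}~$ii)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
We claim that for all $j,l\ge0$ and every $N$
\begin{equation}\label{eq:diag}
\|\psi_l(D)T_ju\|_{p,l}\lesssim2^{jm}\,2^{(C_0-N)|j-l|}\,\|u\|_{p,j}.
\end{equation}
We may take $N$ even. Note that $2^{-jm}a\psi_j\in\cA_j$ for $j\ge1$. Lemma \ref{lem:high} and \eqref{eq:I2}, or Lemma \ref{lem:low} if $j=0$, give
\[
\|\partial^\beta T_ju\|_{p,j}\lesssim2^{j(m+|\beta|)}\|u\|_{p,j}.
\]
For $l=j$ the claim now follows from Lemma \ref{lem:amalgam}~$iii)$. For $l>j$ write $\psi_l(D)=2^{-lN}\sigma(2^{-l}D)\Delta^{N/2}$ with a fixed $\sigma\in\mathcal C_c^\infty$, and use Lemma \ref{lem:amalgam}~$iii)$ and then $i)$. For $l<j$ iterate \eqref{eq:I3} to get
\[
T_j=2^{j(m-N)}\sum_{|\beta|\le N}\partial^\beta T_{b_\beta},\qquad b_\beta\in\cA_j.
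\]
By Lemmas \ref{lem:amalgam} and \ref{lem:high},
\[
\|\psi_l(D)\partial^\beta T_{b_\beta}u\|_{p,l}\lesssim2^{lN}\|T_{b_\beta}u\|_{p,l}\lesssim2^{lN+C_0(j-l)}\|u\|_{p,j},
\]
and \eqref{eq:diag} is proved.

For $f\in X^{s+m}_{p,q}$ we define $T_a^\varphi f:=\sum_jT_j\Psi_j(D)f$, which agrees with \eqref{eq:T} on $\Sch$. Each term is an absolutely convergent integral, since for fixed $j\geq1$ the kernel $K_j$ decreases rapidly in $\kappa(x)-y$ by \eqref{eq:symb}. Put $e_j:=2^{j(s+m)}\|\Psi_j(D)f\|_{p,j}$. Then $\|(e_j)\|_{\ell^q}\lesssim\|f\|_{X^{s+m}_{p,q}}$ by Lemma \ref{lem:amalgam}~$i)$, and \eqref{eq:diag} with $N\ge C_0+|s|+1$ gives
\[
2^{ls}\|\psi_l(D)T_j\Psi_j(D)f\|_{p,l}\lesssim2^{-|j-l|}e_j.
\]
In particular the $j$-th term of the series is $O(2^{-j})$ in $X^{s-1}_{p,\infty}$, so the series converges in $\Sch'$ by Proposition \ref{prop:emb}. With $t:=\min(1,p,q)$ we obtain
\[
\big(2^{ls}\|\psi_l(D)T_a^\varphi f\|_{p,l}\big)^t\lesssim\sum_j2^{-t|j-l|}e_j^t,
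\]
and Young's inequality in $\ell^{q/t}$ finishes the proof.
\end{proof}

\section{Regularity on Besov-Lipschitz and Triebel-Lizorkin spaces}\label{sec:emb}

All the endpoint estimates come from the following lemma. The proof of Theorem \ref{thm:main} only needs $r=2$.

\begin{Lem}\label{lem:stop}
Let $0<p<r<\infty$ and $\theta:=1-p/r$. If $v_j\ge0$ is constant on each dyadic cube of side $2^{-j}$, then
\[
\sum_{j\ge0}2^{-jn\theta}\sum_{Q\in\cQ_j}\|v_j\|_{L^r(Q)}^p\lesssim\big\|\sup_jv_j\big\|_{L^p}^p.
\]
\end{Lem}

\begin{proof}
Since $p<r$, subdividing the cubes can only increase the left-hand side. So the case $k>1$ follows from the case $k=1$. We assume that $k\le1$, in which case $\cQ_{j+1}$ refines $\cQ_j$.

\smallskip
\noindent\textbf{Step 1 -- Reduction to sets.}
From $v_j^r\le2^r\sum_{\nu\in\Z}2^{\nu r}\one_{\{v_j>2^\nu\}}$ and $p/r<1$ we get
\[
\|v_j\|^p_{L^r(Q)}\le2^p\sum_{\nu\in\Z}2^{\nu p}\,|\{v_j>2^\nu\}\cap Q|^{1-\theta}.
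\]
Moreover $\sum_\nu2^{\nu p}|\{\sup_jv_j>2^\nu\}|\sim\|\sup_jv_j\|_{L^p}^p$. It is therefore enough to fix $\nu$ and to prove, for $E_j:=\{v_j>2^\nu\}$ and $E:=\bigcup_jE_j$, that
\begin{equation}\label{eq:sets}
\sum_{j\ge0}2^{-jn\theta}\sum_{Q\in\cQ_j}|E_j\cap Q|^{1-\theta}\lesssim|E|.
\end{equation}

\smallskip
\noindent\textbf{Step 2 -- Stopping time.}
Call a pair $(j,Q)$, with $Q\in\cQ_j$, \emph{active} if $Q$ meets $E_j$. Only these pairs contribute to \eqref{eq:sets}. Both $Q$ and $E_j$ are unions of dyadic cubes of side $2^{-j}$, so an active pair satisfies
\begin{equation}\label{eq:active}
|E\cap Q|\ge2^{-jn}.
\end{equation}
Call an active pair $(l,P)$ a \emph{root} if there is no active pair $(l',P')$ with $l'<l$ and $P'\supset P$. Distinct roots have disjoint cubes, and for every active $(j,Q)$ there is a root $(l,P)$ with $l\le j$ and $Q\subset P$.

Let $(l,P)$ be a root and $j\ge l$. The cube $P$ contains $O(2^{(j-l)(1-k)n})$ cubes of $\cQ_j$. By H\"older's inequality and then \eqref{eq:active} for $(l,P)$,
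\begin{align*}
2^{-jn\theta}\sum_{Q\in\cQ_j,\,Q\subset P}|E\cap Q|^{1-\theta}
&\lesssim2^{-(j-l)kn\theta}\,2^{-ln\theta}\,|E\cap P|^{1-\theta}\\
&\le2^{-(j-l)kn\theta}\,|E\cap P|.
\end{align*}
Summing over $j\ge l$ and then over the roots gives \eqref{eq:sets}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:emb}]
The case $p=2$ is trivial. H\"older's inequality on each cube gives
\[
\|u\|_{L^p}\le R_j^d\,\|u\|_{p,j}\quad(p<2),\qquad\|u\|_{p,j}\le R_j^d\,\|u\|_{L^p}\quad(p>2).
\]
This proves the two embeddings in which $k-1$ appears.

Let $p<2$, and let $u_j\in L^p$ have spectrum in $\{|\xi|\le2^{j+2}\}$. Let $v_j(x)$ be the supremum of $|u_j|$ over the dyadic cube of side $2^{-j}$ containing $x$. By \eqref{eq:peetre}, $\sup_jv_j\lesssim(M(\sup_j|u_j|^{p/2}))^{2/p}$. Lemma \ref{lem:stop} with $r=2$, where $n\theta=dp$, and the $L^2$-boundedness of $M$ yield
\begin{equation}\label{eq:jawerth}
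\Big(\sum_j2^{-jdp}\|u_j\|_{p,j}^p\Big)^{1/p}\lesssim\big\|\sup_j|u_j|\big\|_{L^p}.
\end{equation}
With $u_j=2^{j(s+d)}\psi_j(D)f$ this is $F^{s+d}_{p,\infty}\emb X^s_{p,p}$. With a single non-zero $u_j$ it reads $\|u_j\|_{p,j}\lesssim2^{jd}\|u_j\|_{L^p}$, which gives $B^{s+d}_{p,q}\emb X^s_{p,q}$.

Now let $p>2$, and note that $1\le p'<2$ has the same $d$. For $g\in\Sch$,
\begin{equation}\label{eq:pair}
|\langle\psi_j(D)f,g\rangle|\le\|\psi_j(D)f\|_{p,j}\,\|\Psi_j(D)g\|_{p',j}.
\end{equation}
The last factor is $\lesssim2^{jd}\|g\|_{L^{p'}}$ by the one-term case of \eqref{eq:jawerth}, whence $X^s_{p,q}\emb B^{s-d}_{p,q}$. If we instead sum \eqref{eq:pair} over $j$ and use H\"older's inequality and \eqref{eq:jawerth}, we obtain
\[
|\langle f,g\rangle|\lesssim\|f\|_{X^s_{p,p}}\,\big\|\sup_j2^{j(d-s)}|\Psi_j(D)g|\big\|_{L^{p'}}
\lesssim\|f\|_{X^s_{p,p}}\,\|g\|_{F^{d-s}_{p',2}}.
\]
By \eqref{eq:dual} this means that $X^s_{p,p}\emb F^{s-d}_{p,2}$.
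\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\tilde s=s+m+kd$. Put $\tau:=s+(k-1)d$ if $p\le2$, and $\tau:=s+d$ if $p>2$. Propositions \ref{prop:inv} and \ref{prop:emb} give
\[
B^{\tilde s}_{p,q}\emb X^{\tau+m}_{p,q}\xrightarrow{\ T_a^\varphi\ }X^\tau_{p,q}\emb B^s_{p,q},
\]
which is $i)$. Now take $q=p$. For $p<2$ the first space may be replaced by $F^{\tilde s}_{p,\infty}$, by \eqref{eq:emb1}. For $p>2$ the last space may be replaced by $F^s_{p,2}$, by \eqref{eq:emb2}. This proves \eqref{eq:strong}.

The spaces $F^s_{p,q}$ increase with $q$ and $F^s_{p,p}=B^s_{p,p}$. So $iii)$ follows from \eqref{eq:strong}, or from $i)$ if $p=2$. Part $iv)$ follows from \eqref{eq:strong} and $F^{\tilde s}_{\infty,2}\emb B^{\tilde s}_{\infty,\infty}$. Finally $ii)$ follows from $i)$ and the trivial embeddings $F^{\tilde s+\eps}_{p,q}\emb B^{\tilde s+\eps/2}_{p,p}$ and $B^{s+\eps/2}_{p,p}\emb F^s_{p,q}$.
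\end{proof}

\begin{Rem}
For $2<p<\infty$ the index $2$ in \eqref{eq:emb2} and \eqref{eq:strong} can be lowered to any $q\in(0,2)$. For our amplitudes this recovers the range of $q$ in \cite{IMS}. Indeed, let $v_j$ be the step function associated as above with $u_j:=2^{j(s-d)}\psi_j(D)f$. The identity $u_j=\psi_0(2^{-j-1}D)u_j$ gives $v_j\le2^{jn}w(2^j\cdot)*|u_j|$ with $w$ rapidly decreasing, so $\|v_j\|_{p,j}\lesssim\|u_j\|_{p,j}$. Given $g\ge0$, let $g_j$ be its conditional expectation on the dyadic cubes of side $2^{-j}$. H\"older's inequality and Lemma \ref{lem:stop}, with the exponents $(p/q)'<(2/q)'$, give
\[
\sum_j\int|u_j|^qg\le\sum_j\sum_{Q\in\cQ_j}\|v_j\|^q_{L^2(Q)}\|g_j\|_{L^{(2/q)'}(Q)}
\lesssim\|f\|^q_{X^s_{p,p}}\|Mg\|_{L^{(p/q)'}}.
\]
The claim follows from the maximal theorem and duality in $L^{p/q}$.
\end{Rem}

\section{Regularity on Lebesgue and local Hardy spaces}\label{sec:Lp}

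\begin{proof}[Proof of Corollary \ref{cor:Lp}]
Our estimates for $\sum_{j\ge1}T_j$ used only SND, the $L^2$-condition and \eqref{eq:symb}, all in the region $|\xi|\ge1$. What may now be missing is the bound $\partial_x^\beta\varphi=O(|\xi|)$, $|\beta|\ge1$, when $k\ge1$. If $n\ge2$, fix a unit vector $\omega$ and subtract $\varphi(x,\omega)$ from the phase. This does not change $L^p$-norms. The bound then follows from the $L^2$-condition, by integration along a path of length $O(|\xi|)$ from $\omega$ to $\xi$ outside the unit ball. If $n=1$, do the same on each half-line separately, with $\omega=\pm1$. Thus $\sum_{j\ge1}T_j$ is bounded on $L^p=F^0_{p,2}$.

In case $i)$ we may take $\mu\le1$. The proof of Lemma \ref{lem:low} with $\beta=0$ gives $|K_0(x,y)|\lesssim\jap{x-y}^{-n-\mu}$, so $T_0$ is bounded too. In case $ii)$ we argue as in \cite{CISY}. Let $\widehat\sigma(\eta,\xi)$ be the Fourier transform in $x$ of $\sigma:=e^{i\Phi}a\psi_0$. Then $|\partial_\xi^\alpha\widehat\sigma|\lesssim\jap\eta^{-n-1}|\xi|^{-|\alpha|}$, so $T_0=\int e^{ix\cdot\eta}\,\widehat\sigma(\eta,D)\ddd\eta$ is bounded by Mikhlin's multiplier theorem.
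\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hp}]
Write $T_a^\varphi=e^{i\varphi(x,0)}\,\widetilde T$, where $\widetilde T$ falls under case (B). For $p>1$ we are done. For $p\le1$, Propositions \ref{prop:inv} and \ref{prop:emb} give $\widetilde T:h^p\emb X^{-d}_{p,p}\to X^d_{p,p}$. Hence, by Lemma \ref{lem:amalgam}~$i)$ with $k=2$,
\[
\|T_a^\varphi f\|^p_{p,0}=\|\widetilde Tf\|^p_{p,0}\lesssim\sum_j2^{jdp}\|\psi_j(D)\widetilde Tf\|^p_{p,j}\lesssim\|f\|^p_{h^p}.
\]
It remains to check that $\|u\|_{h^p}\lesssim\|u\|_{p,0}$. By the subadditivity of $\|\cdot\|_{h^p}^p$ we may assume that $u$ is supported in one unit cube $Q$. Its Littlewood-Paley square function has $L^2$-norm $\lesssim\|u\|_{L^2}$, and is $O(|x-c_Q|^{-N}\|u\|_{L^2})$ outside $2Q$. Its $L^p$-norm is therefore $\lesssim\|u\|_{L^2}$.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

The order $m_k(p)$ cannot be raised, see \cite{Mi} for $k\ne1$ and \cite{Pa2} for $k=1$. We show here that the uniform bounds in (C) cannot be omitted. The last paragraph of \cite[Theorem 3.5]{CISY} asks only that $\varphi\in\cF^k$ be smooth, that SND and the $L^2$-condition hold for all $(x,\xi)$, and that $\nabla_x\varphi(x,0)$ be bounded. Condition (C) adds bounds for the pure $x$-derivatives and the pure $\xi$-derivatives of $\Phi$ on $|\xi|\le1$. Each example below has $n=k=1$ and $a=1$, satisfies the hypotheses of that paragraph, and lacks just one of these two kinds of bounds.

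\smallskip
\noindent\textbf{Derivatives in $x$.} Let $\Phi=\Phi(x)$ with $\Phi'(x)=\sin(x^2)$, so that $T_a^\varphi f=e^{i\Phi}f$. For $0\ne f\in\mathcal C_c^\infty$ and $f_t:=f(\cdot-t)$ we have
\[
\|(e^{i\Phi}f_t)''\|_{L^2}\ge\|\Phi''f_t\|_{L^2}-O(1)\to\infty\qquad(t\to\infty).
\]
Hence $T_a^\varphi$ is unbounded on $B^2_{2,2}$.

\smallskip
\noindent\textbf{Derivatives in $\xi$.} Let $\delta(x):=1/\log(4+x^2)$ and
\[
\Phi(x,\xi):=\sqrt{\xi^2+\delta(x)^2}-\delta(x)=\delta\,g(\xi/\delta),\qquad g(t):=\jap t-1.
\]
The derivatives of $\log\delta$ are $O(\jap x^{-1})$. So for $\beta\ge1$, $\partial_x^\beta\Phi$ is a sum of terms $O(\jap x^{-1})\,\delta\,g_\nu(\xi/\delta)$, where $g_\nu:=(1-t\partial_t)^\nu g$ vanishes at $0$ and $|g_\nu^{(\alpha)}(t)|\lesssim\jap t^{1-\alpha}$. It follows that $\varphi\in\cF^1$, that the $L^2$-condition holds everywhere, and even that $\mathrm{LF}(1)$ holds. Moreover $\varphi(x,0)=0$, and $|\partial_x\partial_\xi\Phi|\le|(\log\delta)'|\le1/2$, so SND holds everywhere.

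Take $f\in\Sch$ with $\widehat f=1$ near $0$. Then $T_a^\varphi f_t(x+t)\to e^{i|D|}f(x)$ as $t\to\infty$. If $T_a^\varphi$ were bounded from some $B^s_{1/2,1/2}$ to $B^0_{1/2,1/2}\subset L^{1/2}$, Fatou's lemma would give $e^{i|D|}f\in L^{1/2}$. But the derivative of $e^{i|\xi|}\widehat f(\xi)$ jumps at the origin, so $|e^{i|D|}f(x)|\sim x^{-2}$ at infinity, and this function is not in $L^{1/2}$.

\end{document}
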